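# A short proof of the Schauder-type estimate for local and nonlocal parabolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Schauder-type estimates of Chen, Hu and Nguyen for the system
$$\partial_tu+\mathcal L_su=\mathcal P_\gamma f+g,$$
where $\mathcal L_s$ has an elliptic matrix symbol $\mathsf A(t,x,\xi)$ of arbitrary order $s>0$. We cut each dyadic annulus into pieces on which the symbol is almost constant in $\xi$. On such a piece the system is, at every point $x$, a small perturbation of an ordinary differential equation, and it obeys a maximum principle. No fundamental solution is needed. The proof applies to all bounded solutions and improves the growth in time from $e^{CT\log(T+2)}$ to $e^{CT}$.

## 1. Introduction

The model for this paper is the heat equation $\partial_tu-\Delta u=\operatorname{div}F$ on $\mathbb R^d$. For $0<a<1$, its bounded solutions satisfy
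$$\sup_{t>0}\Big(\|u(t)\|_{L^\infty}+t^{\frac{1+a}2}\|\nabla u(t)\|_{\dot C^a}\Big)\lesssim\|u_0\|_{L^\infty}+\sup_{t>0}t^{\frac{1+a}2}\|F(t)\|_{\dot C^a}.$$
Chen, Hu and Nguyen [4] extended this scale-invariant estimate to systems
$$\partial_tu+\mathcal L_su=\mathcal P_\gamma f+g\quad\text{in }(0,T)\times\mathbb R^d,\qquad u|_{t=0}=u_0,\tag{1.1}$$
and used it to solve many quasilinear equations with critical data. Here $u$ takes values in $\mathbb C^N$, and the setting is as follows.

1) *Parameters.* Let $0<\gamma\le s$ and $m\in\{0,1,2,\dots\}$. Let $\kappa\in(0,s)\setminus\mathbb N$ satisfy $\kappa_0:=\kappa-s+\gamma>0$. Put
$$p=\frac{m+\kappa}s,\qquad n=m+[s]+2,$$
so that $n>s$ and $n-1>m+\kappa$.

2) *Forces.* The following quantity is finite:
$$\mathsf{Data}_T(f,g)=\sup_{0<t\le T}\Big(t^{\frac\kappa s}\|f(t)\|_{\dot C^{\kappa_0}}+t^{p}\|f(t)\|_{\dot C^{m+\kappa_0}}+t^{\frac ms+1}\|g(t)\|_{\dot C^m}\Big)+\|g\|_{L^1_TL^\infty}.$$

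3) *Operators.* We have $\mathcal P_\gamma=\mathsf B(D)$ and
$$\mathcal L_su(t,x)=(2\pi)^{-\frac d2}\int_{\mathbb R^d}\mathsf A(t,x,\xi)\hat u(t,\xi)e^{ix\cdot\xi}\,d\xi,$$
where $\mathsf A$ and $\mathsf B$ are $N\times N$ matrices and $\mathsf A$ is measurable in $t$. There are constants $0<c_0<1<\mathsf M$ such that, for $\xi\ne0$, $w\in\mathbb C^N$, $j\le n$ and $l\le d+1$,
$$\operatorname{Re}\langle\mathsf Aw,w\rangle\ge c_0|\xi|^s|w|^2,\qquad|\nabla_x^j\nabla_\xi^l\mathsf A|\le\mathsf M|\xi|^{s-l},\qquad|\nabla^l\mathsf B|\lesssim|\xi|^{\gamma-l}.\tag{1.2}$$
We set $\tilde{\mathsf M}=\mathsf M/c_0$ and $\Gamma=\tilde{\mathsf M}^{d+1}c_0^{-p}$.

4) *Solutions.* A bounded solution is a bounded measurable function $u$ such that, for every $t\in[0,T]$,
$$u(t)=u_0+\int_0^t(\mathcal P_\gamma f+g-\mathcal L_su)\,d\tau\quad\text{in }\mathcal S'.$$
This includes every distributional solution in $C([0,T];L^\infty)$.

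The first theorem concerns symbols that do not depend on $x$. Its constant is uniform in $T$.

**Theorem 1.1.** *Suppose that $\mathsf A$ is independent of $x$, and let $u$ be a bounded solution of (1.1). Then:*

*i)*
$$\sup_{0<t\le T}\Big(\|u(t)\|_{L^\infty}+t^{p}\|u(t)\|_{\dot C^{m+\kappa}}\Big)\lesssim\Gamma\big(\|u_0\|_{L^\infty}+\mathsf{Data}_T(f,g)\big).\tag{1.3}$$

*ii) For each non-integer $\eta\in(0,m+\kappa]$,*
$$\sup_{0<t\le T}\Big(t^{\frac\eta s}\|u(t)\|_{\dot C^\eta}+t^{p}\|u(t)\|_{\dot C^{m+\kappa}}\Big)\lesssim\Gamma\big(\|u_0\|_{\dot B^0_{\infty,\infty}}+\mathsf{Data}_T(f,g)\big).\tag{1.4}$$

Dependence on $x$ costs only an exponential factor.

**Theorem 1.2.** *For a general symbol $\mathsf A(t,x,\xi)$, every bounded solution of (1.1) satisfies (1.3) and (1.4) with $\Gamma$ replaced by $\Gamma e^{CT}$, where $C=C(\tilde{\mathsf M},d,m,s)$.*

**Remark 1.3.** These statements correspond to Theorems 1.1 and 1.2 of [4].

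i) Our hypotheses are weaker. In [4] the symbol is real and symmetric, derivative bounds are assumed up to order $d+m+s+2$ in each variable, and $u$ is assumed to lie in $C([0,T];L^\infty)\cap L^\infty_{loc}((0,T];C^{m+\kappa})$. The growth factor obtained there is $e^{CT\log(T+2)}$.

ii) In [4, Theorem 1.1] the constant is written as $\tilde{\mathsf M}^\beta$, with $\beta=100(d+m+s+1)$. We have $\Gamma\le\tilde{\mathsf M}^{d+1+p}\le\tilde{\mathsf M}^\beta$ whenever $s\ge1/100$ or $m=0$. For every $s$ we have $\Gamma\le c_0^{-p}\tilde{\mathsf M}^\beta$, which gives the printed bound with an implicit constant depending on $c_0$. For very small $s$ such a dependence is unavoidable; see Section 3.

**Earlier work.** The proof in [4] freezes the symbol at a point and estimates the fundamental solution of the frozen system together with its derivatives. It then estimates a second family of kernels for the freezing error, and extends a short-time bound by iteration. The reworked version [5] is also based on frozen kernels. Hao, Wu and Zhang [8] prove Schauder estimates by combining heat kernels with Littlewood–Paley theory.

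A route without fundamental solutions is the frequency localized maximum principle of Wang and Zhang [13]; see also Li [9]. Ling and Zhao [12] and Cheng, Hao and Zhang [6] use it to obtain Schauder estimates for scalar Lévy-type operators. On a full dyadic annulus this principle already fails for the Laplacian [7, 9], and the related Bernstein inequalities fail for orders $s>2$ [10]. Choi and Ryu [7] restore it for scalar second-order operators by passing to equivalent norms. Finer decompositions have also been used for maximum principles: cones by Li and Zhao [11] for anisotropic stable operators, and thin shells by Chang [3] for transport–diffusion equations.

Our proof belongs to this second line of work. The point we add is that small frequency *balls* give a maximum principle for every symbol satisfying (1.2), whether scalar or not, of any order, and with no positivity of kernels (Lemma 2.1). The underlying smallness is the localization used in Wiener's proof of his $1/f$ theorem [14]. The remaining tools are a commutator estimate of a standard kind (compare [1, Chapter 2]) and Bielecki's exponential weight [2]. Everything we use is proved below.

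**Notations.**

- $\|\cdot\|$ is the norm of $L^\infty(\mathbb R^d)$, and matrices carry the operator norm. The *spectrum* of a function is the support of its Fourier transform.
- For integer $a$, $\|v\|_{\dot C^a}=\|\nabla^av\|$. Otherwise $\|v\|_{\dot C^a}$ is the Hölder seminorm of $\nabla^{[a]}v$ with exponent $a-[a]$. Also $\|v\|_{C^n}=\sum_{j\le n}\|\nabla^jv\|$.
- The letters $\lambda,\mu,\nu$ range over $2^{\mathbb Z}$. Fix $\psi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ near $\{|\xi|\le1\}$, and put
$$S_\lambda=\psi(D/\lambda),\qquad\Delta_\lambda=S_\lambda-S_{\lambda/2},\qquad v_\lambda=\Delta_\lambda v.$$
The spectrum of $v_\lambda$ lies in $\mathcal C_\lambda=\{\lambda/2\le|\xi|\le2\lambda\}$, and $\|v\|_{\dot B^0_{\infty,\infty}}=\sup_\lambda\|v_\lambda\|\lesssim\|v\|$.
- Constants implicit in $\lesssim$ never depend on $T$, $c_0$ or $\mathsf M$.

## 2. Proof of the main theorems

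Write $\mathcal L=\mathcal L_s$, $F=\mathcal P_\gamma f+g$, and
$$E=\|u_0\|_{\dot B^0_{\infty,\infty}}+\mathsf{Data}_T(f,g),\qquad Y_0=\tilde{\mathsf M}^dc_0^{-p-1}E.$$
All the estimates will follow from the single bound
$$\|u_\lambda(t)\|\lesssim Y(1+t\lambda^s)^{-p},\tag{2.1}$$
where $Y=Y_0$ if $\mathsf A$ is independent of $x$, and $Y=e^{CT}Y_0$ in general.

We use two elementary facts. First, the kernel of $\psi(D)$ has integral $1$ and vanishing higher moments. Taylor's formula and scaling therefore give
$$\|v-S_\lambda v\|+\|v_\lambda\|\lesssim\lambda^{-a}\|v\|_{\dot C^a}\quad(a\ge0),\qquad\|\nabla^jv_\lambda\|\lesssim\lambda^j\|v_\lambda\|.\tag{2.2}$$
Second, suppose that $\sigma(\xi)$ is supported in a ball of radius $4\rho$ and that $|\nabla^l\sigma|\le L\rho^{-l}$ for $l\le d+1$. By $d+1$ integrations by parts, $\sigma(D)$ is convolution with a kernel $k$ such that
$$|k(z)|\lesssim L\rho^d(1+\rho|z|)^{-d-1}.\tag{2.3}$$

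Apply (2.3) to $\nabla_x^j\mathsf A$ for $j\le n$ and to $\mathsf B$, each multiplied by $\psi(\xi/2\mu)-\psi(4\xi/\mu)$. For bounded $v$ with spectrum in $\mathcal C_\mu$ we obtain
$$\mathcal Lv(x)=\int k_\mu(t,x,z)v(x-z)\,dz,\qquad\int\|k_\mu(t,\cdot,z)\|_{C^n}\,dz\lesssim\mathsf M\mu^s,\qquad\|\mathcal P_\gamma v\|\lesssim\mu^\gamma\|v\|.\tag{2.4}$$

As usual, the operators act on non-decaying functions by $\mathcal Lu=\sum_\mu\mathcal Lu_\mu$ and $\mathcal P_\gamma f=\sum_\mu\mathcal P_\gamma f_\mu$. By (2.2) and (2.4), the terms are $O(\mu^s)$ and $O(\mu^{s-\kappa}t^{-\kappa/s})$ in $L^\infty$. Against a test function they gain a factor $\mu^{-n}$, by $n$ integrations by parts. Since $n>s$, both series converge in $\mathcal S'$, with bounds integrable in $t$.

**Step 1. A maximum principle for narrow spectra.**

Put $c=2^{-s-1}c_0$.

**Lemma 2.1.** *There is $\varepsilon\in(0,\frac18]$, with $\varepsilon^{-1}\lesssim\tilde{\mathsf M}$, that has the following property. Let $Q\subset\mathcal C_\lambda$ have diameter at most $\varepsilon\lambda$. Let $v$ be bounded and absolutely continuous in $t$ for each $x$, and let the spectrum of each $v(t)$ lie in $Q$. If $\partial_tv+\mathcal Lv=G\in L^1_TL^\infty$, then*
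$$\|v(t)\|\le e^{-c\lambda^st}\|v(0)\|+\int_0^te^{-c\lambda^s(t-\tau)}\|G(\tau)\|\,d\tau.$$

**Proof.** Choose $\xi_0\in Q$ and put $\rho=\varepsilon\lambda$. For fixed $(t,x)$, the difference $\mathcal Lv(t,x)-\mathsf A(t,x,\xi_0)v(t,x)$ is the value at $x$ of $\sigma(D)v(t)$, where
$$\sigma(\xi)=\big(\mathsf A(t,x,\xi)-\mathsf A(t,x,\xi_0)\big)\,\psi\Big(\frac{\xi-\xi_0}\rho\Big).$$
On the ball $|\xi-\xi_0|\le2\rho$ we have $\lambda/4\le|\xi|\le4\lambda$. There the first factor is $O(\mathsf M\varepsilon\lambda^s)$ by the mean value theorem. Its derivatives of order $1\le l\le d+1$ are $O(\mathsf M\lambda^{s-l})$, and $\lambda^{-l}\le\varepsilon\rho^{-l}$. Hence (2.3) applies with $L\lesssim\mathsf M\varepsilon\lambda^s$, and
$$|\mathcal Lv(t,x)-\mathsf A(t,x,\xi_0)v(t,x)|\le C_1\mathsf M\varepsilon\lambda^s\|v(t)\|,\qquad C_1=C_1(d,s)\ge1.$$

Take $\varepsilon=c/(4C_1\mathsf M)$ and $r=c\lambda^s$. The error above is then at most $r\|v(t)\|$, while $\operatorname{Re}\langle\mathsf A(t,x,\xi_0)w,w\rangle\ge2r|w|^2$. So for each $x$ and almost every $t$,
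$$\partial_t|v(t,x)|+2r|v(t,x)|\le r\|v(t)\|+\|G(t)\|.$$
Integrate this and take the supremum over $x$. The function $y(t)=e^{2rt}\|v(t)\|$ satisfies
$$y(t)\le y(0)+\int_0^t\big(r\,y(\tau)+e^{2r\tau}\|G(\tau)\|\big)\,d\tau,$$
and Gronwall's inequality gives the claim. ∎

**Step 2. The commutator.**

**Lemma 2.2.** *Let $\Pi$ be convolution with a scalar Schwartz function $\pi$ such that $\int(1+\lambda|y|)|\pi(y)|\,dy\le L$. Suppose that $\hat\pi$ is constant on $\{|\xi|\le\lambda/2\}$ and vanishes on $\{|\xi|\ge2\lambda\}$. Then, for $v\in L^\infty$,*
$$\|[\Pi,\mathcal L]v\|\lesssim L\mathsf M\Big((1+\lambda)^{s-1}\max_{\lambda/4\le\mu\le4\lambda}\|v_\mu\|+(1+\lambda)^{s-n}\sup_\mu\|v_\mu\|\Big).$$
*If $\mathsf A$ is independent of $x$, then $[\Pi,\mathcal L]=0$.*

**Proof.** By (2.4),
$$[\Pi,\mathcal L]v=\sum_\mu\int[\Pi,k_\mu(t,\cdot,z)]\,v_\mu(\cdot-z)\,dz,\tag{2.5}$$
which vanishes if $k_\mu$ is independent of $x$. It remains to estimate $[\Pi,b]w$, where $b$ is a matrix function of $x$ and $w$ is bounded with spectrum in $\mathcal C_\mu$. The identity
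$$[\Pi,b]w(x)=\int\pi(y)\big(b(x-y)-b(x)\big)w(x-y)\,dy$$
gives
$$\|[\Pi,b]w\|\le2L\min\{\|b\|,\lambda^{-1}\|\nabla b\|\}\|w\|\lesssim L(1+\lambda)^{-1}\|b\|_{C^n}\|w\|.\tag{2.6}$$

Now suppose that $\mu\le\lambda/8$ or $\mu\ge8\lambda$. Put $\nu=\max\{\lambda,\mu\}$ and $b'=S_{\nu/16}b$. The spectra of $w$ and $b'w$ both lie in $\{|\xi|\le3\lambda/8\}$ in the first case, and in $\{|\xi|\ge3\lambda\}$ in the second. Since $\hat\pi$ is constant near each of these sets, $[\Pi,b']w=0$. Therefore, by (2.2),
$$\|[\Pi,b]w\|\le2L\|b-b'\|\,\|w\|\lesssim L(1+\nu)^{-n}\|b\|_{C^n}\|w\|.\tag{2.7}$$

In (2.5), use (2.6) for $\lambda/4\le\mu\le4\lambda$ and (2.7) for all other $\mu$, and integrate in $z$ by (2.4). The lemma follows because $0<s<n$ implies
$$\sum_\mu\mu^s(1+\max\{\lambda,\mu\})^{-n}\lesssim(1+\lambda)^{s-n}.\qquad∎$$

**Step 3. Decay of the dyadic blocks.**

Fix $\chi\in C_c^\infty(\{|\xi|<\frac12\})$ and a lattice $Z\subset\mathbb R^d$ such that $\sum_{\zeta\in Z}\chi(\cdot-\zeta)=1$. For a given $\lambda$, write
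$$\Delta_\lambda=\sum_{\zeta\in Z}\Pi_\zeta,\qquad\Pi_\zeta=\chi\Big(\frac D{\varepsilon\lambda}-\zeta\Big)\Delta_\lambda.$$
Only $O(\varepsilon^{-d})=O(\tilde{\mathsf M}^d)$ terms are nonzero. The first factor of $\Pi_\zeta$ is convolution with a modulation of $(\varepsilon\lambda)^d\check\chi(\varepsilon\lambda\,\cdot)$. Hence $\|\Pi_\zeta w\|\lesssim\|w_\lambda\|$, and Lemma 2.2 applies to $\Pi_\zeta$ with $L\lesssim\tilde{\mathsf M}$.

The function $v=\Pi_\zeta u$ satisfies, at every $x$,
$$\partial_tv+\mathcal Lv=\Pi_\zeta F-[\Pi_\zeta,\mathcal L]u.$$
Put $R_\lambda(t)=\max_\zeta\|[\Pi_\zeta,\mathcal L]u(t)\|$. Apply Lemma 2.1 to each $\Pi_\zeta u$ and sum over $\zeta$:
$$\|u_\lambda(t)\|\lesssim\tilde{\mathsf M}^d\Big(e^{-c\lambda^st}E+\int_0^te^{-c\lambda^s(t-\tau)}\big(\|F_\lambda(\tau)\|+R_\lambda(\tau)\big)\,d\tau\Big).\tag{2.8}$$

*The forces.* By (2.2) and (2.4), for $j\in\{0,m\}$,
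$$\|\mathcal P_\gamma f_\lambda(\tau)\|\lesssim E\lambda^s(\tau\lambda^s)^{-\frac{j+\kappa}s},\qquad\|g_\lambda(\tau)\|\lesssim E\lambda^s(\tau\lambda^s)^{-\frac ms-1}.\tag{2.9}$$
Since $\kappa<s$ and $\|g\|_{L^1_TL^\infty}\le E$, it follows that
$$\int_0^{\min\{T,\lambda^{-s}\}}\|F_\lambda(\tau)\|\,d\tau\lesssim E,\qquad(1+\tau\lambda^s)^p\|F_\lambda(\tau)\|\lesssim E\lambda^s\quad\text{for }\tau\ge\lambda^{-s}.$$
Let $h(y)=e^{-cy}(1+y)^p$, so that $\sup_{y\ge0}h+\int_0^\infty h\lesssim c_0^{-p-1}$. We have
$$1+t\lambda^s\le\big(1+(t-\tau)\lambda^s\big)(1+\tau\lambda^s)\qquad(0\le\tau\le t).\tag{2.10}$$
Using this and splitting the integral at $\tau=\lambda^{-s}$, we get
$$\begin{aligned}(1+t\lambda^s)^p\int_0^te^{-c\lambda^s(t-\tau)}\|F_\lambda(\tau)\|\,d\tau&\le\int_0^th\big(\lambda^s(t-\tau)\big)(1+\tau\lambda^s)^p\|F_\lambda(\tau)\|\,d\tau\\&\lesssim c_0^{-p-1}E.\end{aligned}$$
Since also $(1+t\lambda^s)^pe^{-c\lambda^st}\le\sup h$, estimate (2.8) becomes
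$$\|u_\lambda(t)\|\lesssim Y_0(1+t\lambda^s)^{-p}+\tilde{\mathsf M}^d\int_0^te^{-c\lambda^s(t-\tau)}R_\lambda(\tau)\,d\tau.\tag{2.11}$$
If $\mathsf A$ is independent of $x$, then $R_\lambda=0$ and (2.1) is proved.

*General symbols.* For $K,\omega\ge1$, set
$$W_\lambda(t)=\min\Big\{K,\Big(1+\frac{t\lambda^s}{1+T}\Big)^p\Big\},\qquad X=\sup_{\lambda,\ 0\le t\le T}e^{-\omega t}W_\lambda(t)\|u_\lambda(t)\|.$$
The truncation at $K$ makes $X$ finite, since $u$ is bounded. The weights satisfy
$$W_\lambda\lesssim W_\mu\quad\text{for }\mu\ge\lambda/4,\qquad1\le W_\lambda\lesssim(1+\lambda)^{m+\kappa}\le(1+\lambda)^{n-1}.$$
Lemma 2.2 therefore gives
$$W_\lambda(\tau)R_\lambda(\tau)\lesssim\tilde{\mathsf M}^2(1+\lambda)^{s-1}e^{\omega\tau}X.$$
As in (2.10), $W_\lambda(t)\le(1+(t-\tau)\lambda^s)^pW_\lambda(\tau)$. Multiply (2.11) by $e^{-\omega t}W_\lambda(t)$ and use
$$\int_0^\infty e^{-\omega y}h(\lambda^sy)\,dy\lesssim c_0^{-p-1}\min\{\omega^{-1},\lambda^{-s}\}.$$
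We find
$$X\le C_2Y_0+C_3\,X\,\sup_\lambda\,(1+\lambda)^{s-1}\min\{\omega^{-1},\lambda^{-s}\}.$$
Here $C_2\lesssim1$. Since $c_0^{-1}\le\tilde{\mathsf M}$ and $p\le m/s+1$, we may take $C_3=C_3(\tilde{\mathsf M},d,m,s)$.

The supremum tends to $0$ as $\omega\to\infty$. Choose $\omega=\omega(\tilde{\mathsf M},d,m,s)$ so that the last term is at most $X/2$. Then $X\le2C_2Y_0$. Letting $K\to\infty$ gives (2.1) with $Y=(1+T)^pe^{\omega T}Y_0\le e^{CT}Y_0$.

**Step 4. Summation of the blocks.**

*Hölder norms.* Let $\eta\in(0,m+\kappa]$ be a non-integer and $j=[\eta]$. By (2.1), $\|u_\lambda(t)\|\lesssim Yt^{-\eta/s}\lambda^{-\eta}$. Write $u=S_\nu u+\sum_{\lambda>\nu}u_\lambda$, and note that $\|\nabla^{j+1}S_\nu u\|\to0$ as $\nu\to0$. By (2.2), for every $z\in\mathbb R^d$,
$$\|\nabla^ju(t,\cdot+z)-\nabla^ju(t,\cdot)\|\lesssim\sum_\lambda\lambda^j\min\{1,\lambda|z|\}\|u_\lambda(t)\|\lesssim Yt^{-\frac\eta s}|z|^{\eta-j}.$$
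Thus $t^{\eta/s}\|u(t)\|_{\dot C^\eta}\lesssim Y$. This includes $\eta=m+\kappa$. Since $Y_0\le\Gamma E$, part ii) of both theorems follows.

*The supremum norm.* Given $t\in(0,T]$, choose $\lambda$ with $1\le t\lambda^s<2^s$. By (2.1),
$$\|u(t)-S_\lambda u(t)\|\le\sum_{\mu>\lambda}\|u_\mu(t)\|\lesssim Y.$$
For the low frequencies we simply integrate the equation:
$$S_\lambda u(t)=S_\lambda u_0+\int_0^t\Big(S_\lambda\mathcal P_\gamma f+S_\lambda g-\mathcal LS_\lambda u-[S_\lambda,\mathcal L]u\Big)\,d\tau.$$
Only blocks with $\mu\le2\lambda$ enter the first and third terms. By (2.9), (2.4), (2.1) and Lemma 2.2, the four terms have norms bounded by constant multiples of
$$E\lambda^{s-\kappa}\tau^{-\frac\kappa s},\qquad\|g(\tau)\|,\qquad\mathsf M\lambda^sY,\qquad\mathsf M(1+\lambda)^{s-1}Y,$$
respectively. The last term is absent if $\mathsf A$ is independent of $x$. As $t\lambda^s<2^s$, the time integrals are bounded by multiples of $E$, $E$, $\mathsf MY$ and $(1+T)\mathsf MY$.

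Finally, $E\le Y$ and $\mathsf MY_0=\Gamma E$. Hence
$$\|u(t)\|\lesssim\|u_0\|+\Gamma E$$
if $\mathsf A$ is independent of $x$. In general the same bound holds with $\Gamma e^{CT}$ in place of $\Gamma$, after enlarging $C$. Since $E\lesssim\|u_0\|+\mathsf{Data}_T(f,g)$, this and the Hölder bound prove part i) of both theorems. ∎

## 3. Comments

1) The factor $c_0^{-p}$ in $\Gamma$ reflects an actual loss. Take $N=1$, $\mathsf A=c_0|\xi|^s$ and $f=g=0$. The symbol bounds, both in (1.2) and in [4], hold with $\mathsf M$ independent of $c_0$. For the solution $u=e^{-c_0t}\cos x_1$ and $T=c_0^{-1}$, the left sides of (1.3) and (1.4) are $\gtrsim c_0^{-p}$.

Consequently, when $p>\beta$, which can happen only for $s<1/100$, no bound by $\tilde{\mathsf M}^\beta$ holds with an implicit constant independent of $c_0$. In that range the constant of [4, Theorem 1.1] has to be read as in Remark 1.3 ii).

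2) Theorem 1.2 also gives uniqueness in the class of all bounded solutions. We have not revisited the existence theory or the nonlinear applications that [4] derives from its two main estimates. Nor do we treat the variant in [5], where the Hölder norms of the symbol may blow up at $t=0$.

## References

[1] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[2] A. Bielecki, Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires, *Bull. Acad. Polon. Sci. Cl. III* 4 (1956), 261–264.

[3] M.-Y. Chang, A Hölder estimate for the trajectories of the Navier–Stokes equations, arXiv:2605.22006.

[4] K. Chen, R. Hu, Q.-H. Nguyen, Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry, arXiv:2407.05313.

[5] K. Chen, R. Hu, Q.-H. Nguyen, Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics, arXiv:2604.10682.

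[6] M. Cheng, Z. Hao, X. Zhang, Averaging principle for SDEs with singular drifts driven by α-stable processes, arXiv:2409.12706.

[7] J.-H. Choi, J. Ryu, A frequency localized maximum principle and its applications to time fractional equations with rough coefficients, arXiv:2610.24476.

[8] Z. Hao, M. Wu, X. Zhang, Schauder's estimate for nonlocal kinetic equations and its applications, arXiv:1903.09967.

[9] D. Li, On a frequency localized Bernstein inequality and some generalized Poincaré-type inequalities, arXiv:1212.0183.

[10] D. Li, Y. Sire, Remarks on the Bernstein inequality for higher order operators and related results, arXiv:2109.07952.

[11] Y. Li, G. Zhao, On the Schauder estimates for non-local equations with drift: the supercritical case, arXiv:2608.09051.

[12] C. Ling, G. Zhao, Nonlocal elliptic equation in Hölder space and the martingale problem, *J. Differential Equations* 314 (2022), 653–699.

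[13] H. Wang, Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation, *Comm. Math. Phys.* 301 (2011), 105–129.

[14] N. Wiener, Tauberian theorems, *Ann. of Math.* 33 (1932), 1–100.
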